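\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\hA}{\mathfrak{A}}
\newcommand{\hB}{\mathfrak{B}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hypA}{Hypothesis $\hA_d(P)$}
\newtheorem*{hypB}{Hypothesis $\hB_d(P)$}
\numberwithin{equation}{section}

\title{Root numbers in families and Hilbert reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a one-parameter family of elliptic curves over a number field,
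with a place of multiplicative reduction. Helfgott proved that the root
numbers of its fibres average to zero and are uncorrelated, provided that
the square-free conjecture and Chowla's conjecture hold for certain
polynomials attached to $\E$. We give a short proof of this theorem, of its
converse and of a version with explicit error terms. The main step is to
insert, for each singular fibre, a product of Hilbert symbols equal to $1$.
The root number times the Liouville function then becomes a product of
locally constant factors, of which the one at $p$ is trivial outside a set
of density $O(p^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Root numbers of elliptic curves}
An elliptic curve $E$ over a number field $K$ has a local root number
$W(E/K_w)=\pm1$ at each place $w$. Their product is the \emph{root number}
$W(E)$. For $K=\Q$ it is the sign in the functional equation of $L(E,s)$,
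and so, conjecturally, it gives the parity of the rank. One expects both
signs to be equally frequent in a typical family. Helfgott's thesis
\cite{H1} shows that, granted a square-free sieve, this expectation is
equivalent to a case of Chowla's conjecture. Our purpose is to reach that
result by a much shorter route.

\subsection{Families and their averages}
A \emph{family} $\E$ is an elliptic curve over $K(t)$. At the finitely many
$t$ where the fibre $\E(t)$ is singular or undefined, put $W(\E(t))=1$.
Write $t=y/x$. The places of $K(t)$ correspond to irreducible binary forms
$P\in\OO_K[x,y]$, up to constant factors. A bad place is \emph{half bad} if
some quadratic twist of $\E$ has good reduction there (type
$\mathrm{I}_0^*$), and \emph{quite bad} otherwise. Let
\[
M=\prod_{P\text{ multiplicative}}P,\qquad
B'=\prod_{P\text{ quite bad}}P .
\]

We treat integer parameters ($d=1$) and rational parameters ($d=2$)
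together. When $d=1$, we identify $n\in\Z$ with the vector $(1,n)$. Put
\[
\Omega_N=\{(1,n):1\le n\le N\}\quad(d=1),\qquad
\Omega_N=\Z^2\cap[-N,N]^2\quad(d=2).
\]
A \emph{lattice coset} is a coset $L$ of a subgroup of finite index in
$\Z^d$. A \emph{sector} is a connected component $S$ of the complement of
finitely many lines through the origin of $\R^2$. Sectors are to be ignored
when $d=1$. A function $g$ on $\Z^d$ \emph{averages to zero} if
\[
\sum_{z\in\Omega_N\cap S\cap L}g(z)=o(N^d)
\qquad\text{for every $S$ and every $L$.}
\]
Call $z=(x,y)$ \emph{primitive} if $\gcd(x,y)=1$. We write $[\,\cdot\,]$ for
the indicator of a condition. A function $F(t)$ averages to zero \emph{over
the integers} ($d=1$) or \emph{over the rationals} ($d=2$) if
$[z\text{ primitive}]\,F(y/x)$ averages to zero; the points with $x=0$ may
be omitted. These notions are those of \cite[\S1.2]{H1}, since the number of
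primitive points in $\Omega_N\cap S\cap L$ is either always $0$ or of order
$N^d$.

A \emph{shift} is an element $k$ of $\Z$ (if $d=1$) or of $\Q$ (if $d=2$).
If $k=k_1/k_0$ in lowest terms, $k_0>0$, then $t\mapsto t+k$ is induced by
\[
\gamma_k(x,y)=(k_0x,\;k_0y+k_1x).
\]
We call $F$ \emph{white noise} if $F(t)$ averages to zero and so does
$F(t)F(t+k)$ for every shift $k\neq0$.

\subsection{Two hypotheses}
For non-zero $\beta\in\OO_K$, let
$\lambda_K(\beta)=\prod_\pp(-1)^{v_\pp(\beta)}$; let $\lambda_K(0)=0$. For
$K=\Q$ this is the Liouville function. Let $P\in\OO_K[x,y]$ be a form.

\begin{hypA}
The number $\delta_P(N)$ of primitive $z\in\Omega_N$ such that
$\pp^2\mid P(z)$ for some $\pp$ lying over a prime $p>N^{d/2}$ is $o(N^d)$.
\end{hypA}

\begin{hypB}
The function $\lambda_K(P(z))$ averages to zero.
\end{hypB}

The first is the square-free conjecture for $P$. Over $\Q$, the second is
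Chowla's conjecture for $P$. It cannot hold if $P(z)$ is constant on $\Z^d$.

\subsection{Previous results}
Rohrlich \cite{R1} began the study of root numbers in families, and
Manduchi \cite{Ma} took up families with non-constant $j$-invariant. The
general equidistribution theorem is due to Helfgott \cite{H1}, who later
reworked its proof in \cite{H2}. Desjardins \cite{D1,D2} gave a more direct
argument for the weaker statement that both signs occur infinitely often.

The proof in \cite{H1} has three parts. The Jacobi symbols coming from the
multiplicative places are reduced by a Euclidean algorithm on polynomials.
Correction factors for square divisors are computed for each reduction type.
The outcome is averaged by means of a theory of ``pliable'' functions, which
records the behaviour of each local factor near the singular fibres. The
first two parts are also present in \cite{D1,D2}. We need none of the three.

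Our tool is a Hilbert symbol taken over the field of definition of a
singular fibre. Such symbols are familiar from work on rational points in
pencils of conics and Severi--Brauer varieties \cite{CS}, and the idea is
borrowed from there. We know of no earlier use of it for this problem. Three
smaller steps adapt known arguments and are proved here in full.
Lemma~\ref{lem:local} follows \cite[\S2.3.2]{H1} and \cite[\S4]{H2}, with an
explicit radius. The passage to finitely many primes in \S\ref{ss:av} is the
usual one in square-free sieving; compare \cite[\S2]{D1}. The truncation in
\S\ref{ss:rate} uses the device of \cite[Lemma 4.2.1]{H1}.

\subsection{Results}
As in \cite{H1}, the hypotheses on which a statement depends are given in
parentheses. For a finite set $\K$ of shifts, let
\[
W_\K(t)=\prod_{k\in\K}W(\E(t+k)),\qquad M_\K=\prod_{k\in\K}M\circ\gamma_k .
\]

\begin{thm}[$\hA_d(B')$]\label{thm:main}
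Let $\E$ be a family over a number field $K$. Then $W_\K$ averages to zero
over the integers $(d=1)$ or over the rationals $(d=2)$ if and only if
$\hB_d(M_\K)$ holds.
\end{thm}

\begin{cor}[$\hA_d(B')$]\label{cor:main}
The root number $W(\E(t))$ averages to zero if and only if $\hB_d(M)$ holds.
It is white noise if and only if $\hB_d(M\cdot(M\circ\gamma_k))$ holds for
every shift $k\ne0$.
\end{cor}

The corollary contains Theorems 1.1--1.4 of \cite[\S1.7]{H1}, the two
converse propositions stated there, and their extension to number fields in
\cite[\S1.8]{H1}. We also obtain explicit bounds. Write $\delta=\delta_{B'}$.

\begin{thm}\label{thm:rate}
Let $1\le\eta\le N$ and $\epsilon\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
\Bigl|\sum_{z\in\Omega_N\cap S\cap L}\lambda_K(M_\K(z))\Bigr|
\le\frac{\epsilon N^d}{[\Z^d:L]}
\end{equation}
for every sector $S$ and every lattice coset $L$ of index at most $\eta$.
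Then, for every sector $S$ and every lattice coset $L$,
\[
\sum_{\substack{z\in\Omega_N\cap S\cap L\\ z\text{ primitive}}}W_\K(y/x)
\ll\frac{\epsilon N^d}{[\Z^d:L]}+\frac{N^d}{\eta^{c}}+\delta(CN).
\]
Here $c>0$, $C$ and the implied constant depend only on $\E$ and $\K$.
\end{thm}

The corresponding bounds in \cite[\S2.5.3]{H1} have $c$ close to $1/2$,
whereas our $c$ depends on the family. This does not affect the
unconditional applications made there, since in all of them $\eta$ may be
any power of $\log N$.

The thesis also establishes cases of the hypotheses themselves, notably
$\hB_2$ for cubic forms over $\Q$. Those are separate theorems, which we
neither use nor reprove. Inserted into our results, they give unconditional
statements just as in \cite{H1}. For instance, $W(\E(t))$ averages to zero
over the rationals if $K=\Q$, $1\le\deg M\le3$ and no irreducible factor of
$B'$ has degree above $6$.

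\subsection{Guide to the text}
Theorem~\ref{thm:main} is proved in \S\S\ref{ss:prel}--\ref{ss:av}, and
Theorem~\ref{thm:rate} in \S\ref{ss:rate}. The appendix supplies one detail
needed for the corollary and makes two remarks on the hypotheses.

\section{The distribution of the root number}

\subsection{Outline}
Suppose that a large prime $\pp$ divides $P(z)$ exactly once, where $P$ is a
bad place. Then the local root number at $\pp$ is the quadratic character of
an algebraic number $\alpha_P$ independent of $z$, with an extra sign $-1$
if $P$ is multiplicative. The function $\lambda_K(M(z))$ cancels the sign. A
Hilbert symbol cancels the character, and costs nothing, because its product
over all places is $1$. What is left is a product of local factors, nearly
all trivial. Under $\hA_d$, such a product can be approximated in mean by
functions that are periodic on sectors. Multiplying by it therefore
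preserves the property of averaging to zero.

\subsection{Notation and preliminaries}\label{ss:prel}
Let $F$ be a finite extension of $\Q_p$, with valuation $v$ and maximal
ideal $\pp$. Write $\leg{\cdot}{\pp}$ for the quadratic residue symbol and
$(\cdot,\cdot)_F$ for the Hilbert symbol. Every element of $1+4\pp$ is a
square. If $p$ is odd and $\alpha$ is a unit, then
\begin{equation}\label{eq:tame}
(\alpha,\beta)_F=\leg{\alpha}{\pp}^{v(\beta)} .
\end{equation}
For non-zero $\alpha,\beta$ in a number field, Hilbert's reciprocity law
states that $\prod_w(\alpha,\beta)_w=1$, where $w$ runs over all places
\cite[Ch.~XIV]{Se}.

The curve $E:Y^2=X^3+aX+b$ has invariants
\[
c_4=-48a,\quad c_6=-864b,\quad \Delta=-16(4a^3+27b^2),\quad j=c_4^3/\Delta,
\]
and $c_4^3-c_6^2=1728\Delta$. Its root number over $\R$ or $\mathbb{C}$ is
$-1$. Over $F$ we use the following facts; see \cite[\S19]{R2} and
\cite[Theorem 2]{R3}, or the summary in \cite[\S2.2]{CD}.
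\begin{enumerate}
\item[(W1)] Let $v(j)<0$, so that $E$ is the twist of a Tate curve by
$\sqrt{-c_6}$. Then $W(E/F)$ is $-1$ if $-c_6$ is a square, and
$(-1,-c_6)_F$ if it is not. For odd $p$, it is thus $-\leg{-c_6}{\pp}$ when
$c_6$ is a unit, and $\leg{-1}{\pp}$ when $v(c_6)$ is odd.
\item[(W2)] Let $v(j)\ge0$. Then $W(E/F)$ is determined by the Galois action
on the Tate module $T_qE$, for a prime $q\ne p$. If $p\ge5$, it equals
$\leg{\rho(v(\Delta))}{\pp}$, where
\[
\rho(n)=-1,\ -2,\ -3,\ -1,\ 1\quad\text{for}\quad
\gcd(n,12)=2,\ 3,\ 4,\ 6,\ 12
\]
respectively. The case $\gcd(v(\Delta),12)=1$ does not occur.
\end{enumerate}

Choose a Weierstrass equation for $\E$ over $K[t]$ that is minimal at all
finite places, clear denominators, and homogenize in the least possible
degree. This gives forms $a,b\in\OO_K[x,y]$, of degrees $4\kappa$ and
$6\kappa$, such that
\[
E_z:\ Y^2=X^3+a(z)X+b(z)
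\]
is minimal at every place of $K(t)$, and $E_z\cong\E(y/x)$ for all but
finitely many $y/x$. The invariants $c_4,c_6,\Delta$ of $E_z$ are forms in
$z$, and $c_6$ has even degree.

For each irreducible factor $P$ of $\Delta$, let $K_P/K$ be the field of
definition of one zero of $P$ in $\mathbb{P}^1$. Let $\ell_P=\ell_1x+\ell_2y$
be a linear form over $\OO_{K_P}$ vanishing at that zero, and let
$\xi_P=(-\ell_2,\ell_1)$. Then $P$ is a constant times the product of the
conjugates of $\ell_P$ over $K$. Let $n_P=\ord_P\Delta$. There are three
kinds of bad place, and we define $\alpha_P\in K_P^*$ accordingly:
\[
\begin{array}{lll}
\text{multiplicative:} & P\nmid c_4c_6, & \alpha_P=-c_6(\xi_P);\\[2pt]
\text{additive, pot.\ multiplicative:} &
 \ord_Pc_4=2,\ \ord_Pc_6=3,\ n_P>6, & \alpha_P=-1;\\[2pt]
\text{additive, pot.\ good:} & 3\ord_Pc_4\ge n_P, & \alpha_P=\rho(n_P).
\end{array}
\]
The half bad places are those of the third kind with $n_P=6$.

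\subsection{Local root numbers}
One lemma covers all residue characteristics.

\begin{lem}\label{lem:local}
Let $E$ and $E'$ be given by $a,b$ and $a',b'$ in $\OO_F$. Suppose that $E$
has discriminant $\Delta\neq0$ and that $a'\equiv a$, $b'\equiv b$ modulo
$\pp\Delta$. Then $W(E'/F)=W(E/F)$.
\end{lem}

\begin{proof}
Clearly $v(\Delta')=v(\Delta)$. Suppose first that $v(j)<0$. Then
$v(c_6^2)=v(c_4^3)<v(\Delta)$. Hence $v(c_4')=v(c_4)$, so $v(j')<0$. Also
$c_6'/c_6\in1+4\pp$ is a square. Apply (W1).

Now let $v(j)\ge0$. Over a finite Galois extension of $F$, a substitution
\[
X=u^2X_1+r,\qquad Y=u^3Y_1+su^2X_1+t
\]
takes $E$ to an integral equation $E_1$ with unit discriminant. Here
$u,r,s,t$ are integral \cite[VII.1.3]{Si} and $v(u^{12})=v(\Delta)$. Write
$\phi$ for the map $(X,Y)\mapsto(X_1,Y_1)$. It takes $E'$ to an equation
differing from $E_1$ by
\[
u^{-6}\bigl((a'-a)(u^2X_1+r)+(b'-b)\bigr),
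\]
which reduces to $0$. So both curves acquire the same good reduction
$\widetilde E$. Reduction is injective on torsion of order prime to $p$
\cite[VII.3.1]{Si}, and so gives compatible isomorphisms
$E[q^n]\cong\widetilde E[q^n]\cong E'[q^n]$. Non-zero points $Q$ and $Q'$
correspond when $\phi(Q)\equiv\phi(Q')$.

Let $\sigma\in\Gal(\overline F/F)$. The substitution
$\psi=\phi\circ(\phi^\sigma)^{-1}$ takes the minimal equation $E_1^\sigma$
to the minimal equation $E_1$, and hence has integral coefficients
\cite[VII.1.3]{Si}. For every point $Q$ of the plane,
$\phi(\sigma Q)=\psi(\sigma\phi(Q))$. Therefore $\phi(Q)\equiv\phi(Q')$
implies $\phi(\sigma Q)\equiv\phi(\sigma Q')$. Thus $T_qE\cong T_qE'$ as
Galois modules, and (W2) applies.
\end{proof}

\subsection{The product formula}
We write $p\mid z$ when $p$ divides both coordinates of $z$.

\begin{prop}\label{prop:product}
Let $G\in\Z[x,y]$ be a square-free form divisible over $\overline\Q$ by every
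linear factor of $\Delta$. There are positive integers $e$, $p_0$ and
functions $\omega_\infty,\omega_2,\omega_3,\omega_5,\dots$ from
$\{z\in\Z^2:G(z)\ne0\}$ to $\{\pm1\}$ such that
\begin{equation}\label{eq:product}
W(E_z)\,\lambda_K(M(z))=\omega_\infty(z)\prod_p\omega_p(z)
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] $\omega_\infty$ is constant on each sector cut out by $G=0$.
\item[(b)] $\omega_p(z')=\omega_p(z)$ if $z'\equiv z$ modulo
$p^{e(1+v_p(G(z)))}$.
\item[(c)] $\omega_p(z)=1$ if $p>p_0$, $p\nmid z$ and $\pp^2\nmid B'(z)$ for
all $\pp\mid p$.
\end{enumerate}
\end{prop}

\begin{proof}
For a place $w$ of $K$, let
\begin{equation}\label{eq:omega}
\omega_w(z)=W(E_z/K_w)\,(-1)^{v_w(M(z))}
\prod_{P\mid\Delta}\ \prod_{w'\mid w}(\alpha_P,\ell_P(z))_{w'} ,
\end{equation}
where $w'$ runs over the places of $K_P$ above $w$, and the power of $-1$ is
omitted if $w$ is infinite. Let $\omega_p$ and $\omega_\infty$ be the
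products of the $\omega_w$ over $w\mid p$ and $w\mid\infty$. Then
\eqref{eq:product} follows from Hilbert reciprocity in each field $K_P$.

(a) At an infinite place, \eqref{eq:omega} depends only on the signs of real
linear factors of $G$.

(b) For some positive integers $c_0$ and $e_0$, each of $\Delta$, $M$ and
$4\ell_P$ divides $c_0G^{e_0}$, with a quotient whose coefficients are
algebraic integers. If $e$ is large, the congruence in (b) gives
$z'\equiv z$ modulo $pc_0G(z)^{e_0}$ in $\Z_p^2$. Replacing $z$ by $z'$ then
leaves the root numbers unchanged, by Lemma~\ref{lem:local}. It leaves the
valuations of $M(z)$ unchanged as well. Finally, it multiplies $\ell_P(z)$
by an element of $1+4\PP$, hence by a square, at each prime $\PP\mid p$ of
$K_P$.

(c) Factor the non-zero forms among $c_4,c_6,\Delta,M,B'$ into constants and
powers of pairwise non-proportional linear forms over $\overline K$. For the
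linear factors of $\Delta$, use the conjugates of the $\ell_P$. Take
$p_0\ge3$ so large that the following are units above every $p>p_0$: the
constants, the non-zero coefficients of the linear forms, the determinants
of pairs of these forms, and the $\alpha_P$.

Let $p$ and $z$ be as in (c), and let $\pp\mid p$. We show that
$\omega_\pp(z)=1$. Embed $\overline K$ in $\overline{K_\pp}$ and extend
$v=v_\pp$. Since the determinants are units and $p\nmid z$, at most one of
our linear forms has positive valuation at $z$. If no factor of $\Delta$
does, every term in \eqref{eq:omega} is $1$.

Otherwise, that one form is a conjugate $\ell$ of some $\ell_P$. Let
$\mu=v(\ell(z))>0$. The group $\Gal(\overline{K_\pp}/K_\pp)$ permutes the
conjugates of $\ell_P$ and preserves $v$, so it fixes $\ell$. Thus $\ell$
comes from an embedding $K_P\to K_\pp$, that is, from a prime of $K_P$ with
completion $K_\pp$. We regard $\alpha_P$ and $\xi_P$ as defined over $K_\pp$
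by means of this embedding. Every other Hilbert symbol above $\pp$ has two
units as its arguments. By \eqref{eq:tame},
\[
\omega_\pp(z)=W(E_z/K_\pp)\,(-1)^{v(M(z))}\leg{\alpha_P}{\pp}^{\mu}.
\]
The valuations at $z$ of $c_4,c_6,\Delta,M,B'$ are $\mu$ times their orders
at $P$. In particular, $\mu=1$ unless $P$ is half bad.

If $P$ is potentially good, then $v(M(z))=0$, and (W2) gives
$W(E_z/K_\pp)=\leg{\rho(\mu n_P)}{\pp}$. This equals
$\leg{\alpha_P}{\pp}^\mu$ when $\mu=1$, and also for all $\mu$ when $n_P=6$.

If $P$ is additive and potentially multiplicative, then $v(M(z))=0$,
$v(j)<0$ and $v(c_6(z))=3$. By (W1), $W(E_z/K_\pp)=\leg{-1}{\pp}$.

If $P$ is multiplicative, then $v(M(z))=1$ and $v(j)<0$. Modulo $\pp$, both
$z$ and $\xi_P$ are non-zero vectors in the kernel of $\ell$, so they are
proportional. As $c_6$ has even degree, (W1) gives
\[
W(E_z/K_\pp)=-\leg{-c_6(z)}{\pp}=-\leg{\alpha_P}{\pp}.
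\]
In each case $\omega_\pp(z)=1$.
\end{proof}

\subsection{Averages and correlations}\label{ss:av}
Fix $\K$. The family $\E(t+k)$ has the model $E_{\gamma_kz}$, with forms
$M\circ\gamma_k$ and $B'\circ\gamma_k$. Apply
Proposition~\ref{prop:product} to the family $\E(t+k)$ for each $k\in\K$,
with a common $G$, $e$ and $p_0$. We may assume that every linear factor of
$B'$ divides $G$. Call the resulting functions $\omega^{(k)}_\infty$ and
$\omega^{(k)}_p$, and put
\[
f_\infty=\prod_{k\in\K}\omega_\infty^{(k)},\qquad
f_p(z)=[p\nmid z]\prod_{k\in\K}\omega_p^{(k)}(z),
\]
\[
f=f_\infty\prod_pf_p,\qquad f^T=f_\infty\prod_{p\le T}f_p .
\]
Set all of these equal to $0$ where $G(z)=0$. Then $f$ vanishes at
imprimitive points. At all but finitely many primitive points, $f(z)=\pm1$
and
\begin{equation}\label{eq:transfer}
W_\K(y/x)=f(z)\,\lambda_K(M_\K(z)).
\end{equation}

\begin{lem}\label{lem:tail}
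For $1\le T\le N$, the number of $z\in\Omega_N$ with $f(z)\ne f^T(z)$ is
$O(N^d/T+\delta(CN))$. Here $C$ and the implied constant depend only on $\E$
and $\K$.
\end{lem}

\begin{proof}
We may assume $T$ large. We first show that the number $R(N)$ of primitive
$z\in\Omega_N$ with $\pp^2\mid B'(z)$ for some $\pp$ over a prime $p>T$
satisfies
\begin{equation}\label{eq:R}
R(N)\ll N^d/T+\delta(N).
\end{equation}
For large $p$, $\pp^2\mid B'(z)$ implies $p^2\mid G(z)$. By Hensel's lemma,
$z$ then lies in one of at most $\deg G$ classes of
$\mathbb{P}^1(\Z/p^2)$. Each class contains $O(N^d/p^2+1)$ primitive points
of $\Omega_N$. This is clear for $d=1$. For $d=2$, two non-proportional
points of a class have determinant at least $p^2$ in absolute value, so the
angle between them is at least $p^2/(2N^2)$. Summing over $T<p\le N^{d/2}$
gives $O(N^d/T)$, and larger primes contribute at most $\delta(N)$. This
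proves \eqref{eq:R}.

Now let $f(z)\ne f^T(z)$. If $z$ is imprimitive, it is non-zero and
divisible by a prime $p>T$; there are $O(N^d/T)$ such points. If $z$ is
primitive, then (c) gives $\pp^2\mid B'(\gamma_kz)$ for some $k\in\K$ and
some $\pp$ over a prime $p>T$. Write $\gamma_kz=hz'$ with $z'$ primitive and
$h>0$. Then $h\mid k_0^2$, so $\pp^2\mid B'(z')$. For each $k$, the map
$z\mapsto z'$ is injective, and $z'\in\Omega_{CN}$ with $O(1)$ exceptions.
Apply \eqref{eq:R} with $CN$ in place of $N$.
\end{proof}

\begin{prop}[$\hA_d(B')$]\label{prop:mult}
If $|g|\le1$ and $g$ averages to zero, then $fg$ averages to zero.
\end{prop}

\begin{proof}
Fix $T\ge2$ and $i\ge1$. Let $U$ be the set of $z\in\Z^d$ such that
$p^i\nmid G(z)$ for all $p\le T$. By (b), the function
$h(z)=[z\in U]\prod_{p\le T}f_p(z)$ is periodic modulo
$\prod_{p\le T}p^{ei}$. By (a), $f_\infty$ is constant on each of finitely
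many sectors, and vanishes outside them. (For $d=1$, it is constant outside
a finite subset of $\Omega_N$ independent of $N$.) Splitting into sectors
and cosets, we see that $f_\infty hg$ averages to zero.

We have $f^T=f_\infty h$ on $U$. Let $u$ be the density of the complement of
$U$. By Lemma~\ref{lem:tail} and $\hA_d(B')$,
\[
\limsup_{N\to\infty}N^{-d}
\Bigl|\sum_{z\in\Omega_N\cap S\cap L}f(z)g(z)\Bigr|\ll\frac1T+u .
\]
The zeros of $G$ in $\Z_p^d$ have measure zero, so $u\to0$ as $i\to\infty$.
Let $i\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=\lambda_K\circ M_\K$. If $g$ averages to zero, then so does $W_\K$,
by \eqref{eq:transfer} and Proposition~\ref{prop:mult}.

Conversely, suppose that $W_\K$ averages to zero. Multiplying by $f$, we
find in the same way that $[z\text{ primitive}]\,g(z)$ averages to zero. For
$d=1$ this is $\hB_1(M_\K)$. For $d=2$, write each $z\neq0$ as $nz'$, with
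$n\ge1$ and $z'$ primitive. Then $g(z)=\lambda_K(n)^{\deg M_\K}g(z')$, and
$\{z':nz'\in L\}$ is empty or a lattice coset. So each fixed $n$ contributes
$o(N^2)$ to the sum of $g$ over $\Omega_N\cap S\cap L$. The $n>T$ contribute
$O(N^2/T)$ in all. Let $N\to\infty$, and then $T\to\infty$.
\end{proof}

Corollary~\ref{cor:main} follows on taking $\K=\{0\}$ and $\K=\{0,k\}$.
White noise must also have mean zero; Lemma~\ref{lem:mean} shows that this
requires no further hypothesis.

\subsection{Explicit bounds}\label{ss:rate}
To obtain a rate, we must keep the periods small. We do so by expanding the
product $f^T$ and truncating it.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Enlarge $p_0$ so that $f_p(z)=1$ whenever $p>p_0$, $p\nmid z$ and
$p^2\nmid G(z)$. Let
\[
g=\lambda_K\circ M_\K,\quad T=\eta^{1/(16e)},\quad m=[\Z^d:L],\quad
m'=m\prod_{p\le p_0}p .
\]
If $m'>T$, the trivial bound $O(N^d/m+N^{d-1})$ is $O(N^d/T)$. So assume
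$m'\le T$. By \eqref{eq:transfer} and Lemma~\ref{lem:tail}, it is enough to
bound the sum of $f^Tg$ over $\Omega_N\cap S\cap L$.

Let $\nu_p(z)=1$ if $p\mid z$, and
$\nu_p(z)=\lfloor v_p(G(z))/2\rfloor$ otherwise. For $G(z)\neq0$, let
$n(z)=\prod_{p\le T}p^{\nu_p(z)}$. For $n$ with no prime factor above $T$,
put
\[
H_n(z)=\prod_{p\mid m'n}[\nu_p(z)=v_p(n)]\,\bigl(f_p(z)-[p\nmid m']\bigr).
\]
Then $|H_n|\le\tau(n)$, where $\tau$ is the divisor function, and $H_n(z)=0$
unless $n\mid n(z)$. Writing $f_p=1+(f_p-1)$ for $p\nmid m'$, we get
\[
\prod_{p\le T}f_p(z)=\sum_nH_n(z).
\]
If $\nu_p(z)=v_p(n)$ and $p\nmid z$, then $v_p(G(z))\le2v_p(n)+1$. Hence,
by (b), $H_n$ is periodic modulo $(m'n)^{4e}$.

As $G$ is square-free, Hensel's lemma shows that it has $O(1)$ zeros in
$\mathbb{P}^1(\Z/p^i)$, uniformly in $p$ and $i$. So the condition
$\nu_p(z)\ge i$, which depends only on $z$ modulo $p^{2i}$, has density
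$O(p^{-2i})$. For $n\le T^2$ we have $n^2\le N$, and therefore
\begin{equation}\label{eq:dens}
\#\{z\in\Omega_N:\ n\mid n(z)\}\ll N^d\,\tau(n)^{O(1)}\,n^{-2}.
\end{equation}

We now replace $\sum_nH_n$ by $\sum_{n\le T}H_n$. Nothing changes at $z$ if
$n(z)\le T$. If $n(z)>T$, then every divisor $n\le T$ of $n(z)$ divides some
divisor $n'$ of $n(z)$ with $T<n'\le T^2$: adjoin prime factors of $n(z)/n$
one at a time. The error at $z$ is thus at most
\[
1+\sum_{\substack{n\mid n(z)\\ n\le T}}\tau(n)
\le2\sum_{\substack{n'\mid n(z)\\ T<n'\le T^2}}\tau(n')^2 .
\]
By \eqref{eq:dens}, the total error is $O(N^dT^{-1/2})$.

It remains to bound $\sum_{n\le T}\sum_zf_\infty(z)H_n(z)g(z)$. Split $S$
into $O(1)$ sectors on which $f_\infty$ is constant. The $O(1)$ exceptional
points that may arise contribute $O(T^2)$. For each $n\le T$, split $L$ into
cosets of $(m'n)^{4e}\Z^d$. These have index at most $T^{16e}=\eta$, and
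$H_n$ is constant on each. By \eqref{eq:hyp}, the sum is at most a constant
times $\epsilon N^d$ times the mean value over $\Z^d$ of
\[
[z\in L]\sum_{n\le T}|H_n(z)|
\le[z\in L]\prod_{\substack{p\le T\\ p\nmid m'}}\bigl(1+2[\nu_p(z)\ge1]\bigr).
\]
By the Chinese remainder theorem, the right side has mean
$m^{-1}\prod_p(1+O(p^{-2}))\ll1/m$. The theorem follows with $c=1/(32e)$.
\end{proof}

\appendix
\section{Addenda on the hypotheses}

\subsection{From correlations to the mean}
The white noise theorems of \cite{H1} list only hypotheses on correlations.
These do imply the hypothesis on the mean, by the classical arguments of van
der Corput and Tur\'an.

\begin{lem}\label{lem:mean}
If $\hB_d(M\cdot(M\circ\gamma_k))$ holds for all shifts $k\neq0$, then
$\hB_d(M)$ holds.
\end{lem}

\begin{proof}
Let $g=\lambda_K\circ M$, and fix $S$ and a coset $L$ of index $m$. For
$d=1$, apply van der Corput's inequality with shifts by multiples of $m$.

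For $d=2$, let $q$ be a prime and $J=\lfloor\sqrt q\rfloor$. Let $A$ be the
set of $(x,y)\in\Omega_N\cap S\cap L$ with $q\mid x$, and let
$\theta(x,y)=(x,y+mx/q)$. For $h\ne0$, the hypothesis with $k=hm/q$ gives
$\sum_{z\in A}g(z)g(\theta^hz)=o(N^2)$. Now $A$ lies on $O(N/q)$ vertical
lines. On each of them it is a segment of a progression, along which
$\theta^h$ is a translation by $O(|h|N/q)$. So $\theta^hA$ and $A$ differ in
$O(JN^2/q^2)$ points for $|h|\le J$. Replace $g(z)$ by
$J^{-1}\sum_{h=1}^Jg(\theta^hz)$ and apply Cauchy's inequality. This gives
\[
\sum_{z\in A}g(z)\ll\frac{N^2}{q}\Bigl(\frac1J+\frac Jq\Bigr)^{1/2}+o(N^2)
\ll N^2q^{-5/4}+o(N^2),
\]
with implied constants independent of $q$.

Let $\Lambda=\sum_{q\le Q}1/q$. As $N\to\infty$, the mean square of
$\Lambda-\sum_{q\le Q}[q\mid x]$ over $|x|\le N$ tends to a limit at most
$\Lambda$. Hence
\[
\Lambda\,\Bigl|\sum_{z\in\Omega_N\cap S\cap L}g(z)\Bigr|
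\ll N^2\Bigl(\sqrt\Lambda+\sum_qq^{-5/4}\Bigr)+o(N^2).
\]
Let $N\to\infty$, and then $Q\to\infty$.
\end{proof}

\subsection{Two remarks}
Suppose that $d=2$ and $M=x$. Then $M\cdot(M\circ\gamma_k)=k_0x^2$, for
which $\hB_2$ fails. By Theorem~\ref{thm:main}, such a family is not white
noise, granted $\hA_2(B')$. This one case should therefore be excluded from
the unconditional Theorem $1.4'$ of \cite{H1}.

The square-free hypothesis can be weakened at no cost. Suppose that $P$ is
potentially good, and that either $n_P\in\{2,4,8,10\}$ and
$\sqrt{-3}\in K_P$, or $n_P\in\{3,9\}$ and $\sqrt{-1}\in K_P$. Then
$\rho(\mu n_P)$ and $\rho(n_P)^\mu$ differ by a square in $K_P$ for every
$\mu$. The proof of Proposition~\ref{prop:product}(c) thus treats $P$ like a
half bad place, and $P$ may be left out of $B'$ in all our results.
Desjardins \cite{D1,D2} removed the same places from the hypotheses of her
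theorems on the variation of the sign.

\end{document}
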